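# How Much Revenue Can Approximate Incentive Compatibility Buy?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that the seller of an item may use any auction in which lying gains a buyer at most $\epsilon$. How much more can she earn than with Myerson's auction? Balseiro, Besbes and Castro (Operations Research, 2024) determined the order of this gain for one buyer. For $n$ buyers, the best bound we know of is $2\sqrt{n\epsilon}$, from the general reductions of approximate to exact Bayesian incentive compatibility.

We settle the question for $n$ buyers. Over all independent priors on $[0,1]$, the largest gain is $\Theta\big(\sqrt{\epsilon\,(1+\ln\min\{n,1/\epsilon\})}\big)$, under both Bayesian and dominant-strategy constraints. For fixed smooth, strictly regular priors and $n\ge2$, the two notions separate. The gain is $(K_B+o(1))\,\epsilon^{1/2}$ under the first and $(K_D+o(1))\,\epsilon^{2/3}$ under the second, and we compute both constants exactly. The proofs develop the approximate payment sandwich that Shi, Chung and Wu introduced for transaction fee mechanisms.

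## 1 Introduction

Myerson's auction [Mye81] maximizes revenue among auctions in which lying never helps. Auctions obtained from samples or by discretization often promise only that lying helps by at most $\epsilon$. This promise comes in two forms:

- *Bayesian ($\epsilon$-BIC):* no lie gains more than $\epsilon$ on average over the other buyers' values.
- *Dominant-strategy ($\epsilon$-DSIC):* no lie gains more than $\epsilon$, whatever the others bid.

Either form lets the seller earn more than Myerson's revenue. We write $\mathsf{gain}_B(\epsilon)$ and $\mathsf{gain}_D(\epsilon)$ for the largest possible excess. For a single item and values in $[0,1]$, two results are known.

1. *A general bound.* The $\epsilon$-BIC-to-BIC reduction [DW12, RW15] shows that the exact optimum is at least $(1-\eta)(R-n\epsilon/\eta)$, for every $\eta\in(0,1)$ and every revenue $R$ of an $\epsilon$-BIC auction (see [GW21] for this form). Hence $\mathsf{gain}_B(\epsilon)\le2\sqrt{n\epsilon}$.
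2. *One buyer.* Balseiro, Besbes and Castro [BBC24] showed that the gain has order $\epsilon^{\alpha/(2\alpha-1)}$ when posted-price revenue falls off like an $\alpha$-th power around its maximum. In the smooth case $\alpha=2$, this is $\epsilon^{2/3}$.

The first bound is vacuous once $n\ge1/\epsilon$, and the second does not allow competition. To our knowledge, the following question has remained open:

> *How much revenue does an $\epsilon$ of slack buy when several buyers compete?*

Our starting point comes from blockchains. To bound a miner's revenue, Shi, Chung and Wu [SCW23] observed that approximate incentive compatibility sandwiches the difference between the payments of two nearby bids. They summed this sandwich over equal steps, balancing a discretization error against a loss of $\epsilon$ per step. We let the step length depend on the bid and on the competition. This makes their argument tight for auction revenue, even in the leading constant.

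### 1.1 Our Results and Contributions

#### 1.1.1 Arbitrary priors

Our first theorem replaces $n$ by $\ln n$ in the general bound, and shows that the logarithm is needed.

**Theorem 1.1 (Worst-case gain).** *Let $0<\epsilon\le1$ and $L=1+\ln\min\{n,1/\epsilon\}$. For all independent priors on $[0,1]$,*
$$\mathsf{gain}_D(\epsilon)\le\mathsf{gain}_B(\epsilon)\le11\sqrt{\epsilon L}.$$
*Conversely, there are absolute constants $c,\epsilon_0>0$ such that, for every $n\ge1$ and $\epsilon\le\epsilon_0$, some i.i.d. prior has $\mathsf{gain}_D(\epsilon)\ge c\sqrt{\epsilon L}$.*

In particular, the gain is $O(\sqrt{\epsilon\ln(e/\epsilon)})$ however many buyers there are. The matching auction combines two designs of [SCW23]: it allocates in proportion to bids, from a diluted pool.

#### 1.1.2 Smooth priors

Call a prior *smooth* if it has a positive $C^1$ density $f$ on $[0,1]$ and its virtual value $\varphi(v)=v-G(v)/f(v)$ satisfies $\varphi'>0$ on $[0,1]$. Here $G(v)$ is the probability of a value above $v$. The buyers' priors may differ.

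Let $r_i=\varphi_i^{-1}(0)$ be buyer $i$'s reserve price. Let $X_i^*(v)$ be her probability of winning Myerson's auction with value $v$.

**Theorem 1.2 (Bayesian slack).** *Fix $n\ge2$ smooth priors. As $\epsilon\to0$,*
$$\mathsf{gain}_B(\epsilon)=(K_B+o(1))\sqrt\epsilon,\qquad K_B=\sum_i\int_{r_i}^1G_i(v)\sqrt{2\,(X_i^*)'(v)}\,dv>0 .$$

**Theorem 1.3 (Dominant-strategy slack).** *Fix $n\ge1$ smooth priors. As $\epsilon\to0$,*
$$\mathsf{gain}_D(\epsilon)=(K_D+o(1))\,\epsilon^{2/3},$$
*where $K_D>0$ is given by (8). For one buyer with reserve price $r$,*
$$K_D=\tfrac32\pi^{2/3}f(r)\,r^{4/3}\varphi'(r)^{-1/3}.$$

For two uniform buyers, $K_B=\sqrt2/4$ and $K_D\approx1.561$. For one uniform buyer, $K_D\approx1.013$. As far as we know, the constant is new even for one buyer.

Exact Bayesian and dominant-strategy implementation are equivalent in this setting [MV10, GGK+13]. Our theorems show that the equivalence fails under approximation: matching the revenue of Bayesian slack $\epsilon$ takes dominant-strategy slack $\Theta(\epsilon^{3/4})$.

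**Summary of landscape.**

| Setting | Previously | $\epsilon$-BIC | $\epsilon$-DSIC |
|---|---|---|---|
| Worst-case priors | $O(\sqrt{n\epsilon})$ | $\Theta(\sqrt{\epsilon L})$ | $\Theta(\sqrt{\epsilon L})$ |
| Smooth, $n=1$ | $\Theta(\epsilon^{2/3})$ | $\sim K_D\epsilon^{2/3}$ | $\sim K_D\epsilon^{2/3}$ |
| Smooth, $n\ge2$ | $O(\sqrt{n\epsilon})$ | $\sim K_B\epsilon^{1/2}$ | $\sim K_D\epsilon^{2/3}$ |

### 1.2 Additional Related Work

The closest work is [BBC24]. For one buyer, it already contains the ideas of randomizing around the optimal price and of bounding revenue through deviations to suitably chosen lower types. It also treats exponents $\alpha\ne2$, which our exact asymptotics do not cover.

We borrow several standard tools. Revenue curves in quantile space are from [BR89]. Making an interim allocation monotone while preserving feasibility appears in [HL10, GGK+13]. Pricing the supply constraint is a form of Lagrangian duality, as in [CDW16].

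The reductions of [DW12, RW15] also handle several items, while our results concern one. Learned auctions [DFN+19] typically bound the gain from lying only on average over a buyer's own value. We do not study that weaker notion.

## 2 Model and Definitions

There is one item. Buyer $i\in[n]$ has an independent value $v_i\in[0,1]$, and $G_i(v)=\Pr[v_i>v]$. An auction maps bids measurably to allocation probabilities $x_i\ge0$, with $\sum_ix_i\le1$, and to expected payments $p_i$.

**Definition 2.1.** A *menu* is a pair of functions $x:[0,1]\to[0,1]$ and $p:[0,1]\to\mathbb R$. Its utility is $u(v)=vx(v)-p(v)$. The menu is *$\epsilon$-IC* if, for all $v,w\in[0,1]$,
$$u(v)\ge0\qquad\text{and}\qquad u(v)\ge u(w)+(v-w)x(w)-\epsilon .$$

An auction is $\epsilon$-DSIC if each buyer faces an $\epsilon$-IC menu for every fixed vector of other bids. It is $\epsilon$-BIC if each buyer's *interim* menu, averaged over the others' values, is $\epsilon$-IC. Individual rationality is thus exact in both cases.

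Revenue is evaluated under truthful bidding. Let $\mathsf{OPT}$ be the optimal revenue for $\epsilon=0$. Each gain is the supremum of revenue over the corresponding class, minus $\mathsf{OPT}$. Clearly $0\le\mathsf{gain}_D\le\mathsf{gain}_B$.

**Myerson's theory.** We use the following facts [Mye81, BR89, Har].

- If $x$ is nondecreasing, the *Myerson payment* $vx(v)-\int_0^vx$ makes the menu $0$-IC. Under a smooth prior, its expectation is $\mathbf E[\varphi(v)x(v)]$.
- For an arbitrary prior and $g\in(0,1]$, let $D_i(g)=\max\{d:\Pr[v_i\ge d]\ge g\}$. Let $\bar\varphi_i\le1$ be the derivative of the least concave majorant of $gD_i(g)$, taken to be $0$ at $g=0$. For independent uniform $q_i\in(0,1)$,
$$\mathsf{OPT}=\mathbf E[M],\qquad M=\max\{0,\bar\varphi_1(q_1),\dots,\bar\varphi_n(q_n)\}.$$
This value is attained by a DSIC auction.
- For smooth priors, one may take $M=\max\{0,\varphi_1(v_1),\dots,\varphi_n(v_n)\}$. The optimal auction serves the highest positive virtual value.

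## 3 The Payment Sandwich with Variable Steps

**Warmup.** One side of the sandwich of [SCW23] says that $u(v+s)-u(v)\ge sx(v)-\epsilon$. Sum this over steps of length $s$, in a region where $x$ has slope $\gamma$. Compared with Myerson's formula, the buyer's guaranteed utility falls by $\gamma s/2+\epsilon/s$ per unit length. The best step is $s=\sqrt{2\epsilon/\gamma}$, which gives $\sqrt{2\epsilon\gamma}$. We now make this precise in both directions.

### 3.1 Bounds on Payments

Passing to a convex lower bound on utility lets each type use its own step.

**Lemma 3.1.** *For every $\epsilon$-IC menu there is a probability measure $\mu$ on $[0,1]$, with distribution function $y:\mathbb R\to[0,1]$, such that for all $v\in[0,1]$ and $s>0$,*
$$u(v)\ge\int_0^vy,\qquad x(v)\le\frac\epsilon s+\frac1s\int_v^{v+s}y. \tag{1}$$

*Proof.* On $[0,1]$, define
$$U(v)=\max\Big\{0,\ \sup_w\big[u(w)+(v-w)x(w)\big]-\epsilon\Big\}.$$
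This function is convex, has slopes in $[0,1]$, and satisfies $0\le U\le u$. Let $y$ be its right derivative on $[0,1)$. Set $y=0$ below $0$ and $y=1$ on $[1,\infty)$. The first inequality follows.

If $v+s\le1$, then $U(v+s)\ge u(v)+sx(v)-\epsilon\ge U(v)+sx(v)-\epsilon$, which is the second inequality. It persists beyond $1$, because $y=1\ge x(v)$ there. ∎

Thus $\mathbf E[u]\ge\int_0^1Gy$. Under a smooth prior, $vf=\varphi f+G$, so
$$\mathbf E[p]\le\mathbf E[\varphi x]+\int_0^1G\,(x-y). \tag{2}$$

**Lemma 3.2.** *Let $W\ge0$ be bounded and measurable, and let $s:[0,1]\to(0,\infty)$ be $\lambda$-Lipschitz with $\lambda<1$. Put $S(t)=s(t)/(1-\lambda)$, and let $\overline W(t)$ be the supremum of $W$ on $[t-S(t),t]\cap[0,1]$. Then*
$$\int_0^1W(x-y)^+\le\epsilon\int_0^1\frac Ws+\frac12\int\overline W(t)S(t)\,\mu(dt).$$

*Proof.* By (1),
$$(x(v)-y(v))^+\le\frac\epsilon{s(v)}+\int_{t>v}\Big(1-\frac{t-v}{s(v)}\Big)^+\mu(dt).$$
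If $0<t-v<s(v)$, then $s(v)\le s(t)+\lambda s(v)$, so $s(v)\le S(t)$. The integrand is therefore at most $(1-(t-v)/S(t))^+$, whose integral over $v<t$ is $S(t)/2$. Multiply by $W(v)$ and exchange the integrals. ∎

### 3.2 Achieving the Bound: Surcharges

**Lemma 3.3.** *Let $x$ be nondecreasing. Let $J_1,\dots,J_k\subseteq[0,1]$ be disjoint open intervals, and suppose that $x(v)-\gamma_lv$ is nondecreasing on $J_l$, where $\gamma_l\ge0$. Add to the Myerson payment the surcharge*
$$\mathsf{sur}(v)=\sum_l\Big(\sqrt{2\epsilon\gamma_l}\,\big|J_l\cap[0,v]\big|-\epsilon\Big)^+.$$
*The resulting menu is $\epsilon$-IC, and $\mathbf E[\mathsf{sur}]\ge\sum_l\sqrt{2\epsilon\gamma_l}\int_{J_l}G-k\epsilon$.*

*Proof.* Overbidding does not lower the surcharge, so consider a type $v$ that reports $w<v$. Let $z_l=|J_l\cap[w,v]|$. Under Myerson payments, the lie costs
$$\int_w^v(x(t)-x(w))\,dt\ge\sum_l\gamma_lz_l^2/2.$$

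We have $\sqrt{2\epsilon\gamma_l}\,z_l\le\gamma_lz_l^2/2+\epsilon$. So if $w\notin J_l$, the $l$-th summand of the surcharge rises by at most $\gamma_lz_l^2/2$ between $w$ and $v$. If $w\in J_l$, it rises by at most $\gamma_lz_l^2/2+\epsilon$. At most one interval contains $w$, so the lie gains at most $\epsilon$.

No interval contains $0$. Taking $w=0$ thus gives $\mathsf{sur}(v)\le\int_0^vx$, which is individual rationality. The last claim follows from $\mathbf E|J_l\cap[0,v]|=\int_{J_l}G$. ∎

## 4 Characterization for Arbitrary Priors

### 4.1 Proof Roadmap

We slice each interim allocation into layers and assign each layer a price. The sandwich lets the seller overcharge a layer by about one step length, plus a term $\epsilon/s$ weighted by total demand. A constant step pays for all $n$ buyers.

However, demand at a price can be large only if the optimal auction rarely has to settle for much less. We can therefore afford longer steps at low prices, and this reduces the factor $n$ to a logarithm.

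### 4.2 Bound on the Gain

Define
$$Q(w)=\sum_iG_i(w),\qquad N(t)=\sum_i\Pr[\bar\varphi_i(q_i)>t],\qquad\Pi(t)=\int_t^1N .$$
By independence, $\Pr[M\le t]\le e^{-N(t)}$ for $t\ge0$. By the definition of $\bar\varphi_i$,
$$g\,(D_i(g)-t)^+\le\int_0^g(\bar\varphi_i(q)-t)^+\,dq. \tag{3}$$
Taking $g=G_i(w)$, for which $D_i(g)\ge w$, and summing over $i$ gives
$$(w-t)\,Q(w)\le\Pi(t)\qquad(0\le t<w\le1). \tag{4}$$

**The steps.** Let $s_0=\sqrt{\epsilon L}\le1$ and $r=\min\{t\ge0:N(t)\le\ln(1/s_0)\}$. On $[0,1]$, put
$$s(w)=s_0\Big(1+\int_{\max\{w,r\}}^1N^2\Big),\qquad\Psi(d)=\max\{d,r\}+s(d).$$
The function $s$ is nonincreasing. The slope of $\Psi$ is $0$ below $r$ and $1-s_0N^2$ above $r$. Since $N$ is nonincreasing and $s_0\ln^2(1/s_0)<1$, the function $\Psi$ is convex and nondecreasing.

**The layers.** Fix an $\epsilon$-BIC auction with interim allocations $X_i$. For $\xi\in(0,1)$, let
$$g_i(\xi)=\Pr[X_i(v_i)>\xi],\qquad d_i(\xi)=D_i(g_i(\xi)).$$
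We discard layers with $g_i(\xi)=0$. The price $d_i(\xi)$ is nondecreasing in $\xi$.

**Lemma 4.1.** *Buyer $i$'s expected payment is at most*
$$\int g_i(\xi)\,\Psi(d_i(\xi))\,d\xi+\epsilon\int_{r+s_0}^1\frac{G_i}s,$$
*where the last integral is zero if $r+s_0\ge1$.*

*Proof.* Drop the index $i$, and apply Lemma 3.1 to the interim menu. Let $X^\uparrow(w)$ be the measure of $\{\xi:d(\xi)\le w\}$. For each layer,
$$\mathbf E\big[v\,\mathbf 1[X(v)>\xi]\big]\le g(\xi)d(\xi)+\mathbf E(v-d(\xi))^+.$$
Integrating over $\xi$ and subtracting $\mathbf E[u]\ge\int Gy$ gives
$$\mathbf E[p]\le\int g\,d\;d\xi+\int_0^1G\,(X^\uparrow-y). \tag{5}$$

We claim that $X^\uparrow(w)\le y(w+s)+\epsilon/s$ for all $w$ and all $s>0$. Suppose that $\xi<X^\uparrow(w)$, so that $d(\xi)\le w$. For every $\eta>0$, some type $w'\le w+\eta$ has $X(w')>\xi$. Otherwise $\Pr[v\ge w+\eta]\ge g(\xi)$, contrary to the maximality of $d(\xi)$. By (1), $\xi<y(w+\eta+s)+\epsilon/s$. The claim follows from the right-continuity of $y$.

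For $w\le r+s_0$, we use $X^\uparrow(w)-y(w)\le X^\uparrow(w)$. For larger $w$, the claim gives
$$X^\uparrow(w)-y(w)\le X^\uparrow(w)-X^\uparrow(w-s(w))+\epsilon/s(w).$$
A layer with price $d$ contributes to these bounds only if $w\ge d$, and either $w\le r+s_0$ or $w<d+s(w)\le d+s(d)$. In both cases $w\in[d,\Psi(d)]$. On that interval $G(w)\le g(\xi)$, again by the maximality of $d$.

The layer thus adds at most $g(\xi)(\Psi(d)-d)$ to the last integral in (5). This proves the lemma. ∎

**Lemma 4.2.** $\displaystyle\sum_i\int g_i\,\Psi(d_i)\,d\xi\le\mathsf{OPT}+3s_0$.

*Proof.* Let $q_i$ be the rank of $X_i(v_i)$ in its own distribution, counted from the top, with ties broken by private coins. The $q_i$ are independent and uniform. For each $\xi$, almost surely $X_i(v_i)>\xi$ if and only if $q_i<g_i(\xi)$.

Since $q_i$ depends only on $v_i$ and private coins, (3) gives, for $t\ge0$,
$$\sum_i\int g_i\,(d_i-t)^+d\xi\le\sum_i\mathbf E\big[(\bar\varphi_i(q_i)-t)^+x_i\big]\le\mathbf E(M-t)^+.$$
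Also, $\sum_i\int g_i\,d\xi=\sum_i\mathbf E[x_i]\le1$. The function $\Psi$ is a nonnegative constant plus a nonnegative mixture of the functions $(d-t)^+$. Hence the sum in the lemma is at most $\mathbf E[\Psi(M)]$.

Finally,
$$\mathbf E[\Psi(M)-M]=\int_0^r\Pr[M\le t]\,dt+s_0+s_0\int_r^1N(t)^2\Pr[M\le t]\,dt\le3s_0,$$
because $e^{-N(t)}\le s_0$ for $t<r$, and $N^2e^{-N}<1$. ∎

**Lemma 4.3.** $\displaystyle\int_{r+s_0}^1Q/s\le8L/s_0$.

*Proof.* For $w\ge r+s_0$, inequality (4) gives $Q(w)\le\ln(1/s_0)/s_0\le s_0^{-2}\le1/\epsilon$. Thus $Q(w)\le n':=\min\{n,1/\epsilon\}$. By Cauchy–Schwarz, $s(w)\ge s_0(1+\Pi(w)^2)$.

For $j\ge0$, let $I_j$ be the interval of those $w\in[r+s_0,1]$ with $2^j\le1+\Pi(w)<2^{j+1}$. On $I_j$ we have $s\ge s_04^j/2$. Applying (4) with $t$ the left endpoint of $I_j$ gives
$$\int_{I_j}Q\le2^{j+1}\int_0^1\min\{n',1/z\}\,dz=2^{j+1}L.$$
So $I_j$ contributes at most $4\cdot2^{-j}L/s_0$. Sum over $j$. ∎

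The three lemmas give $\mathsf{gain}_B(\epsilon)\le3s_0+8\epsilon L/s_0=11\sqrt{\epsilon L}$. This is the first half of Theorem 1.1.

### 4.3 Achieving the Bound: Diluted Proportional Auction

Let $a=\max\{1/(2n),\epsilon^{1/4}\}$, $\ell=\ln(1/a)$ and $B=2\ell+1$. For $\epsilon\le1/16$, we have $\ell\ge\ln2$ and $\ell=\Theta(L)$.

Every buyer has the prior with $\Pr[v\ge t]=1/(2nt)$ for $t\in[a,1]$, and the remaining mass at $0$. The ironed virtual value is $1$ on the atom at $1$ and nonpositive elsewhere. So $\mathsf{OPT}$ is the probability that some value equals $1$.

> **Diluted proportional auction**
>
> - *Allocation rule.* If some bids equal $1$, choose one of them uniformly. Otherwise, serve buyer $i$ with probability
> $$\frac{(v_i-a)^+}{\max\{B,\ \sum_j(v_j-a)^+\}}.$$
> - *Payment rule.* Charge Myerson payments. Call $v_{-i}$ *good* if it contains no $1$ and $\sum_{j\ne i}(v_j-a)^+\le B-1$. In that case, also charge buyer $i$ the surcharge of Lemma 3.3, with $J_1=(a,1)$ and $\gamma_1=1/B$.

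**Incentive compatibility.** Each allocation is nondecreasing in the buyer's own bid. When $v_{-i}$ is good, its slope on $(a,1)$ is $1/B$. By Lemma 3.3, the auction is $\epsilon$-DSIC.

**Myerson payments.** For fixed $v_{-i}$, the allocation is a mixture of posted prices in $[a,1]$, with total weight $x_i(1,v_{-i})$. Each such price earns $1/(2n)=\Pr[v_i=1]$. The Myerson payments therefore total exactly $\mathsf{OPT}$.

**Surcharges.** We have $\mathbf E(v_i-a)^+=\ell/(2n)$. By a union bound and Markov's inequality, $v_{-i}$ is good with probability at least $1-\frac12-\frac14$. The surcharge vanishes unless $v_i>a$. So the expected surcharges total at least
$$\frac14\Big(\frac\ell2\sqrt{\frac{2\epsilon}B}-\frac\epsilon{2a}\Big)\ge\frac14\Big(\ell\sqrt{\frac\epsilon{4\ell+2}}-\frac{\epsilon^{3/4}}2\Big).$$
This is $\Omega(\sqrt{\epsilon L})$ once $\epsilon$ is below an absolute constant. Theorem 1.1 follows. ∎

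## 5 Characterization for Smooth Priors: Bayesian Slack

From now on, $n$ and the smooth priors are fixed, and implied constants may depend on them. Write $Z_i=\varphi_i(v_i)$, with distribution function $H_i$ and density $h_i$. We treat the seller as index $0$, with $Z_0=0$ and $x_0=1-\sum_{i\ge1}x_i$.

The function $X_i^*$ is zero below $r_i$ and equals $\prod_{j\in[n]\setminus\{i\}}H_j(\varphi_i(v))$ above it. For $n\ge2$, it has a jump at $r_i$ and a positive continuous derivative on $[r_i,1]$.

### 5.1 Bound on the Gain

Take $\epsilon\to0$ along any sequence of $\epsilon$-BIC auctions with revenue at least $\mathsf{OPT}$. Fix positive $C^1$ functions $\sigma_i$. Apply Lemma 3.2 to the interim menus, with $W=G_i$ and $s=\sqrt\epsilon\,\sigma_i$:
$$\int G_i(X_i-y_i)^+\le\sqrt\epsilon\Big(\int\frac{G_i}{\sigma_i}+\frac12\int G_i\sigma_i\,d\mu_i\Big)+O(\epsilon). \tag{6}$$

We first identify the limit of $\mu_i$. By (2),
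$$0\le\text{revenue}-\mathsf{OPT}\le\sum_i\int G_i(X_i-y_i)-\mathbf E\sum_{k=0}^nx_k(M-Z_k). \tag{7}$$
The last expectation is nonnegative, and by (6) it is $O(\sqrt\epsilon)$. Ties among the $Z_k$ have probability zero, so $X_i\to X_i^*$ in $L^1$.

Inequality (7) also shows that $\sum_i\int G_i(X_i-y_i)\ge0$. Together with (6), this gives $\int G_i|X_i-y_i|=O(\sqrt\epsilon)$. Hence $y_i\to X_i^*$ in measure. Since $G_i(1)=0$,
$$\int G_i\sigma_i\,d\mu_i=-\int(G_i\sigma_i)'y_i\ \longrightarrow\ \int G_i\sigma_i\,dX_i^*.$$
Combining this with (6) and (7),
$$\limsup_{\epsilon\to0}\frac{\mathsf{gain}_B(\epsilon)}{\sqrt\epsilon}\le\sum_i\Big(\int\frac{G_i}{\sigma_i}+\frac12\int G_i\sigma_i\,dX_i^*\Big).$$

By uniform approximation, the same bound holds for positive continuous $\sigma_i$. For small $\eta>0$, choose $\sigma_i$ as follows:

- $\sigma_i=1/\eta$ on $[0,r_i-\eta^2]$;
- $\sigma_i(r_i)=\eta$;
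- $\sigma_i=\sqrt{2/(X_i^*)'}$ on $[r_i+\eta^2,1]$;
- $\sigma_i$ is linear on the two remaining intervals.

The interval $[0,r_i+\eta^2]$, including the jump, contributes $O(\eta)$. On the rest, the two integrands sum to $G_i\sqrt{2(X_i^*)'}$. Letting $\eta\to0$ gives the bound $K_B$.

### 5.2 Achieving the Bound

Keep Myerson's allocation. Split $(r_i,1)$ into $k$ equal intervals, and let $\gamma_l$ be the infimum of $(X_i^*)'$ on the $l$-th one. Add the surcharge of Lemma 3.3 to buyer $i$'s interim payment. The resulting payment is at most $vX_i^*(v)$, so it can be collected from a winning buyer at a price no larger than her bid.

This auction is $\epsilon$-BIC, and its gain is at least
$$\sqrt\epsilon\sum_{i,l}\sqrt{2\gamma_l}\int_{J_l}G_i-nk\epsilon,$$
where $J_l$ and $\gamma_l$ depend on $i$. Divide by $\sqrt\epsilon$, let $\epsilon\to0$, and then let $k\to\infty$. The limit is $K_B$, which proves Theorem 1.2. ∎

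## 6 Characterization for Smooth Priors: Dominant-Strategy Slack

Once the other bids are fixed, Myerson's allocation is a step function. It has no slope to support a surcharge. The seller must create slope by randomizing near ties, and this costs virtual welfare. The constant $K_D$ is the value of that trade-off.

For $t\in[0,1]$, define
$$a_i(t)=\frac{G_i(v)}{f_i(v)}\sqrt{\varphi_i'(v)}\quad\text{at }v=\varphi_i^{-1}(t),\qquad a_0(t)=0.$$
Let $\rho_{ij}=\rho_{ji}$ be the following measure on $[0,1]$, which describes ties for first place between $i$ and $j$. Products range over buyers.

- For two buyers, $\rho_{ij}$ has density $h_ih_j\prod_{k\ne i,j}H_k$.
- For a buyer and the seller, $\rho_{i0}$ is a point mass of size $h_i(0)\prod_{k\ne i}H_k(0)$ at $0$.

The constant in Theorem 1.3 is
$$K_D=\frac32\,\pi^{2/3}\sum_{0\le i<j\le n}\int(a_i+a_j)^{4/3}\,d\rho_{ij}. \tag{8}$$

For fixed $v_{-i}$, let $T=\max_{j\ne i}Z_j$, where the seller is included. Let $j^*$ attain this maximum, and let $\tau=\varphi_i^{-1}(T)$. Almost surely, the $Z_j$ with $j\ne i$ are distinct and $\tau\in(0,1)$. We call such a $v_{-i}$ *generic*. For bounded measurable $\psi_j$, the definitions give
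$$\mathbf E_{v_{-i}}\big[h_i(T)\,\psi_{j^*}(T)\big]=\sum_{j\ne i}\int\psi_j\,d\rho_{ij}. \tag{9}$$

### 6.1 Bound on the Gain

We first treat one buyer facing one threshold. We then separate the buyers by putting a price on the item.

**Lemma 6.1.** *Fix a smooth prior and $\tau\in(0,1)$. Let $m$ be measurable, with $0<\kappa_0\le m(v)/(v-\tau)\le\kappa_1$ for $v\ne\tau$. Put $\kappa=\liminf_{v\to\tau}m(v)/(v-\tau)$. Let $\Phi(\epsilon)$ be the supremum, over $\epsilon$-IC menus, of*
$$\int_0^1G\,(x-y)+\int_0^1m\,\big(x-\mathbf 1[v>\tau]\big).$$

*(a) $\Phi(\epsilon)\le C\epsilon^{2/3}$, where $C$ depends only on the prior, $\kappa_0$ and $\kappa_1$.*

*(b) $\limsup_{\epsilon\to0}\epsilon^{-2/3}\Phi(\epsilon)\le\frac32\pi^{2/3}G(\tau)^{4/3}\kappa^{-1/3}$.*

*Proof.* Replace $m$ by $\max\{m,-G\}$. This can only increase the objective, and it leaves $m$ unchanged near $\tau$. Since $G(v)\ge(\min f)(\tau-v)$ for $v<\tau$, the hypotheses still hold with $\kappa_0$ replaced by $\min\{\kappa_0,\min f\}$.

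Now $W=G+m$ lies in $[0,1+\kappa_1]$ and tends to $G(\tau)$ as $v\to\tau$. Put $\Lambda(t)=\int_\tau^tm$, so that $\Lambda(t)\ge\kappa_0(t-\tau)^2/2$. The objective equals $\int W(x-y)-\int\Lambda\,d\mu$. By Lemma 3.2, it is at most
$$\epsilon\int_0^1\frac Ws+\sup_t\Big(\frac12\overline W(t)S(t)-\Lambda(t)\Big). \tag{10}$$

For (a), take $s(v)=\theta\big((v-\tau)^2+\epsilon^{2/3}\big)$ with $\theta=\min\{1/4,\ \kappa_0/(2+2\kappa_1)\}$. Then $\lambda\le1/2$, and both terms of (10) are $O(\epsilon^{2/3})$, uniformly in $\tau$.

For (b), fix $0<\kappa'<\kappa$ and set
$$\theta=\frac{\kappa'}{G(\tau)},\qquad b=\Big(\frac{\pi\epsilon\,G(\tau)^2}{\kappa'^2}\Big)^{1/3},\qquad\eta=\epsilon^{1/7},$$
$$s(v)=\theta\big(\min\{(v-\tau)^2,\eta^2\}+b^2\big).$$
Here $\lambda=2\theta\eta\to0$. The first term of (10) is at most
$$(1+o(1))\frac{\pi\epsilon\,G(\tau)}{\theta b}+O(\epsilon/\eta^2)=(1+o(1))\,\kappa'b^2.$$

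For the second term, first suppose that $|t-\tau|\le\sqrt\eta$. Uniformly over such $t$,
$$\tfrac12\overline W(t)S(t)\le(1+o(1))\tfrac{\kappa'}2\big((t-\tau)^2+b^2\big),\qquad\Lambda(t)\ge(\kappa-o(1))\tfrac{(t-\tau)^2}2 .$$
Since $\kappa'<\kappa$, the difference is at most $(1+o(1))\kappa'b^2/2$. If instead $|t-\tau|>\sqrt\eta$, the difference is at most $O(\eta^2)-\kappa_0\eta/2$, which is negative for small $\epsilon$.

So $\Phi(\epsilon)\le(\frac32+o(1))\kappa'b^2$. Letting $\kappa'\uparrow\kappa$ proves (b). ∎

**Pricing the item.** Fix $\beta>0$. Let $I$ and $J$ index the largest and second largest of $Z_0,\dots,Z_n$. If $I=0$, set $c=0$. Otherwise, write $w_k=\beta+a_k(Z_k)$ for $k\in\{I,J\}$, and set
$$c=Z_J+\frac{w_J}{w_I+w_J}\,(Z_I-Z_J).$$
Then $c\ge0$ and $c+\sum_{i\ge1}(Z_i-c)^+=M$. Because $\sum_{i\ge1}x_i\le1$, every $\epsilon$-DSIC auction satisfies
$$\text{revenue}-\mathsf{OPT}\le\sum_{i\ge1}\mathbf E\big[p_i-cx_i-(Z_i-c)^+\big]. \tag{11}$$

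Fix $i$ and a generic $v_{-i}$. Let $\beta'>0$ be a uniform lower bound on the ratios $w_J/(w_I+w_J)$ and $w_I/(w_I+w_J)$. We check that
$$\beta'\le\frac{Z_i-c}{Z_i-T}\le1. \tag{12}$$

- If $Z_i>T$, the ratio equals $w_i/(w_i+w_{j^*})$.
- If $Z_i<T=0$, the ratio equals $1$.
- If $Z_i<T$ and $T>0$, then $T\ge c\ge Z_J+\beta'(T-Z_J)$ and $Z_J\ge Z_i$, which gives (12). When $Z_i$ is close to $T$, we have $J=i$, and the ratio again equals $w_i/(w_i+w_{j^*})$.

Thus $m=(Z_i-c)f_i$ satisfies the hypotheses of Lemma 6.1, with $\kappa_0$ and $\kappa_1$ independent of $v_{-i}$. Moreover,
$$\kappa\ge f_i(\tau)\,\varphi_i'(\tau)\,\frac{\beta+a_i(T)}{2\beta+a_i(T)+a_{j^*}(T)}.$$

By (2), the $i$-th term of (11), conditioned on $v_{-i}$, is at most $\Phi(\epsilon)$. Using $h_i(T)=f_i(\tau)/\varphi_i'(\tau)$, the bound in part (b) is at most
$$\tfrac32\pi^{2/3}\,h_i(T)\,a_i(T)\,\big(2\beta+a_i(T)+a_{j^*}(T)\big)^{1/3}.$$

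Part (a) lets us apply the reverse Fatou lemma over $v_{-i}$, along any sequence of auctions. Use (9), sum over $i$, and let $\beta\to0$. The pair $\{i,j\}$ receives $a_i(a_i+a_j)^{1/3}$ from $i$ and $a_j(a_i+a_j)^{1/3}$ from $j$. Hence $\limsup\epsilon^{-2/3}\mathsf{gain}_D(\epsilon)\le K_D$.

### 6.2 Achieving the Bound: Soft-Threshold Auction

Let $\Gamma$ be the distribution function of a continuous, symmetric, compactly supported density. Let $b_{ij}=b_{ji}$ be $C^1$ functions on $\mathbb R$ that are bounded, bounded away from zero, and have bounded derivatives. Put $\delta=\epsilon^{1/3}$, and fix an integer $k$.

> **Soft-threshold auction**
>
> - *Comparisons.* For distinct $i,j\in\{0,\dots,n\}$, let
> $$g_{ij}=\Gamma\bigg(\frac{Z_i-Z_j}{\delta\,b_{ij}\big((Z_i+Z_j)/2\big)}\bigg).$$
> - *Allocation rule.* Choose $i\in\{0,\dots,n\}$ with probability proportional to $\prod_{j\ne i}g_{ij}$. Choosing $0$ means no sale.
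> - *Payment rule.* Charge Myerson payments plus the surcharge of Lemma 3.3. For buyer $i$, use $k$ equal subintervals of $(\tau-C\delta,\tau+C\delta)\cap(0,1)$, and let $\gamma_l$ be the infimum of $\partial x_i/\partial v_i$ on the $l$-th one. Here $C$ is a sufficiently large constant.

**Incentive compatibility.** The index with the largest $Z_i$ has weight at least $2^{-n}$, so the allocation is well defined. There is a $\Delta=O(\delta)$ such that $g_{ij}=1$ whenever $Z_i-Z_j\ge\Delta$.

For $|Z_i-Z_j|\le\Delta$ and small $\epsilon$, the argument of $\Gamma$ increases with $Z_i$. Raising $v_i$ therefore raises each $g_{ij}$ and lowers each $g_{ji}=1-g_{ij}$. So $x_i$ is nondecreasing in $v_i$, and the auction is $\epsilon$-DSIC by Lemma 3.3.

**Loss in virtual welfare.** The Myerson payments total $\mathsf{OPT}-\mathbf E\sum_{j=0}^nx_j(M-Z_j)$. Only indices within $\Delta$ of $M$ are ever chosen.

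The event that three indices are within $2\Delta$ of $M$ has probability $O(\delta^2)$, so it contributes $O(\delta^3)$ to the loss. Outside this event, the top two indices $i,j$ are chosen with probabilities $g_{ij}$ and $g_{ji}$.

Let $V=\int u^2\,\Gamma'(u)\,du$, so that $\int|u|\,\Gamma(-|u|)\,du=V/2$. Integrating over the gap $Z_i-Z_j$, rescaled by $\delta$, shows that the loss is
$$\delta^2\,\frac V2\sum_{i<j}\int b_{ij}^2\,d\rho_{ij}+o(\delta^2).$$

**Surcharges.** Fix a generic $v_{-i}$, and write $b=b_{ij^*}(T)$. For small $\epsilon$, we have $x_i=g_{ij^*}$ for all $v_i$. Uniformly for bounded $u$,
$$\delta\,\frac{\partial x_i}{\partial v_i}(\tau+\delta u)\ \longrightarrow\ \frac{\varphi_i'(\tau)}b\,\Gamma'\Big(\frac{u\,\varphi_i'(\tau)}b\Big).$$

Let $A=\int\sqrt{\Gamma'}$, and note that $\sqrt{\epsilon\delta}=\delta^2$. Divide the lower bound of Lemma 3.3 by $\delta^2$, let $\epsilon\to0$, and then let $k\to\infty$. The limit is
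$$G_i(\tau)\sqrt{\frac{2b}{\varphi_i'(\tau)}}\;A=h_i(T)\,a_i(T)\sqrt{2b}\;A .$$
Surcharges are nonnegative, so Fatou's lemma applies over $v_{-i}$. With (9), we obtain
$$\liminf_{\epsilon\to0}\frac{\mathsf{gain}_D(\epsilon)}{\epsilon^{2/3}}\ge\sum_{i<j}\int\Big((a_i+a_j)\sqrt{2b_{ij}}\,A-\frac V2\,b_{ij}^2\Big)\,d\rho_{ij}. \tag{13}$$

**Completing the proof of Theorem 1.3.** The density $\frac2\pi(1+u^2)^{-2}$ has $A=\sqrt{2\pi}$ and $V=1$. Cutting it off continuously and renormalizing gives admissible densities whose values of $A$ and $V$ converge to these.

Likewise, admissible functions $b_{ij}$ approximate $\big(\pi(a_i+a_j)^2\big)^{1/3}$ uniformly on $[0,1]$. In the limit, the integrand in (13) becomes
$$2b_{ij}^2-\tfrac12b_{ij}^2=\tfrac32\pi^{2/3}(a_i+a_j)^{4/3}.$$
The right side of (13) therefore tends to $K_D$, which matches Section 6.1. ∎
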